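\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\MIT}{\textsc{Multicut In Trees}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}

\title{A short proof of a cubic kernel for Multicut In Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MIT{} we are given a tree, a family of its paths called requests, and an
integer $k$, and we look for at most $k$ edges which together meet every
request. Bousquet, Daligault, Thomass\'e and Yeo found a kernel with $O(k^6)$
nodes for this problem. Chen, Fan, Kanj, Liu and Zhang lowered the bound to
$O(k^3)$.

We give a short, self-contained proof of the cubic bound. It uses three
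classical reduction rules and one marking rule.
\end{abstract}

\section{Introduction}

A hard problem may become manageable when the solution we are looking for is
small. A problem with parameter $k$ is \emph{fixed-parameter tractable} (FPT)
if its instances of size $n$ can be decided in time $f(k)\,n^{O(1)}$. A
\emph{kernelization} is a polynomial time algorithm which turns an instance
into an equivalent one, the \emph{kernel}, whose parameter is at most $k$ and
whose size is bounded by a function of $k$. One would like this function to be
a polynomial of low degree. We refer to~\cite{book} for background.

Let $T$ be a tree. A \emph{request} $xy$ is a pair of distinct nodes of $T$,
which we also view as the edge set of the path from $x$ to $y$. A
\emph{multicut} for a set $P$ of requests is a set of edges meeting every
member of $P$. It is a \emph{$k$-multicut} if it has at most $k$ edges.

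\begin{quote}
\MIT:

\textbf{Input}: A tree $T$, a set $P$ of requests, and an integer $k\ge 0$.

\textbf{Output}: Whether $(T,P)$ has a $k$-multicut.
\end{quote}

On stars this is \textsc{Vertex Cover}, so the problem is NP-complete. Garg,
Vazirani and Yannakakis~\cite{GVY} gave a 2-approximation. Guo and
Niedermeier~\cite{GN} proved that the problem is FPT and has an exponential
kernel. The first polynomial kernel, with $O(k^6)$ nodes, is due to Bousquet,
Daligault, Thomass\'e and Yeo~\cite{BDTY}. Their proof uses seven rules and
seven classes of nodes, and its hardest part is an analysis of the
``wingspans'' of leaves. Chen, Fan, Kanj, Liu and Zhang~\cite{Chen} obtained
$O(k^3)$ nodes, which is the best bound we know of. They divide the tree into
$O(k)$ groups of several types, order the leaves of each group with respect to
every other group, and reach $O(k^2)$ leaves through a family of rules which
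involves the crown reduction for \textsc{Vertex Cover}. A further factor $k$
accounts for the remaining nodes.

We give a short proof that \MIT{} has a kernel with $O(k^3)$ nodes and $O(k^4)$
requests. This implies the main theorem of~\cite{BDTY} and matches the number
of nodes in~\cite{Chen}. We keep the outline of~\cite{Chen}. The
simplification comes from dividing the tree \emph{along an approximate
multicut}, so that no request lies inside a piece. The $d$ edges surrounding a
piece then cut every request that uses it, and a solution can be assumed to
have fewer than $d$ edges inside. With this one inequality, a single marking
rule treats all the pieces alike. We need no matchings, crowns or wingspans,
no exact algorithm for disjoint paths, and no distinction between kinds of
requests.

Several ingredients are borrowed. Rules (1) to (3) are versions of rules
from~\cite{GN}, and Lemma~\ref{greedy} is the greedy form of the approximation
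in~\cite{GVY}. The chain argument in Theorem~\ref{few} comes from the last
claim of~\cite{BDTY}. Our use of light nodes adapts Buss's high degree
argument for \textsc{Vertex Cover}~\cite{BG}. Enlarging an approximate
solution at branching nodes is a standard device; Galby et al.~\cite{Galby}
use a similar closure in their FPT algorithm for the weighted problem.
Everything we use is proved below.

Section~\ref{sec:few} gives a kernel for trees with few leaves.
Section~\ref{sec:general} reduces the number of leaves of an arbitrary tree.

\section{A kernel for trees with few leaves}\label{sec:few}

An instance without requests is trivially true, so we assume that
$P\neq\emptyset$. Our rules preserve this. Two requests are \emph{disjoint} if
they have no common edge. A \emph{branching node} of a tree is a node of
degree at least three. In a tree with $\ell\ge2$ leaves, the sum of
$\deg(u)-2$ over the branching nodes $u$ equals $\ell-2$. Hence there are
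fewer than $\ell$ branching nodes, and their degrees add up to less than
$3\ell$.

To \emph{contract} an edge $e$, we contract it in $T$ and remove it from every
request, merging requests which become equal. We only do this when $\{e\}$ is
not a request. The multicuts of the new instance are exactly the multicuts of
the old one which avoid $e$. A rule is \emph{safe} if it produces an
equivalent instance.

\begin{lemma}\label{greedy}
In polynomial time one can find, for some $m\ge1$, a family of $m$ pairwise
disjoint requests and a multicut $F_0$ with $|F_0|\le 2m$.
\end{lemma}

\begin{proof}
Root $T$ anywhere. The \emph{top} of a request is its node nearest to the
root, and its \emph{top edges} are its one or two edges at that node. Scan the
requests, deepest top first, and select each one which is disjoint from those
already selected. Let $F_0$ consist of the top edges of the selected requests.
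Every request $R$ shares an edge $e$ with a selected request $Q$, possibly $R$
itself, whose top is at least as deep as that of $R$. The path climbing from
$e$ to the top of $R$ passes through a top edge of $Q$, so $R$ meets $F_0$.
\end{proof}

Ties being broken in some fixed way, $m$ and $F_0$ always denote the output of
this procedure on the current instance.

\paragraph{The reduction rules.}
At each step we use the applicable rule with the smallest number.
\begin{itemize}
\item[(1)] Dominated Edge: if $e$ and $e'$ are distinct edges and every
request containing $e$ contains $e'$, contract $e$.
\item[(2)] Inclusion: if two requests satisfy $R\subsetneq R'$, remove $R'$
from $P$.
\item[(3)] Greedy Packing: if $m>k$, stop and output a fixed false instance
with parameter $0$.
\end{itemize}

\begin{lemma}\label{safe}
Rules (1), (2) and (3) are safe.
\end{lemma}

\begin{proof}
In Rule (1), the set $\{e\}$ is not a request, and $e$ can be replaced by $e'$
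in any multicut. In Rule (2), every set meeting $R$ meets $R'$. In Rule (3), a
multicut needs a different edge for each of the $m$ disjoint requests.
\end{proof}

\begin{theorem}\label{few}
If Rules (1) to (3) do not apply and $T$ has $\ell$ leaves, then $T$ has at
most $2\ell(2k+1)$ nodes.
\end{theorem}

\begin{proof}
Root $T$ at a leaf. Let $Z$ be the set of leaves and branching nodes, so that
$|Z|\le2\ell$. A node $u\notin Z$ has one edge below it and one edge above it.
By Rule (1), some request contains the first and not the second. This request
joins $u$ to a proper descendant, which we call $v(u)$. The map $v$ is
injective, since two requests joining the same node to two of its ancestors
would be nested, contrary to Rule (2).

Starting from any node $u$, apply $v$ until a node $z\in Z$ is reached, say
after $j\ge0$ steps. These steps follow $j$ pairwise disjoint requests, so
$j\le|F_0|\le2k$ by Rule (3). As $v$ is injective, the pair $(z,j)$ determines
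$u$. There are at most $2\ell(2k+1)$ such pairs.
\end{proof}

\section{General Trees}\label{sec:general}

It remains to bound the number of leaves. Consider an instance to which Rules
(1) to (3) do not apply, so that $1\le|F_0|\le2k$.

Let $K$ be the smallest subtree of $T$ containing the edges of $F_0$. Let $F$
consist of $F_0$ and of all the edges of $K$ incident with a branching node of
$K$. The components of $T-F$ are called \emph{blocks}. As $F$ is a multicut,
the two ends of a request lie in different blocks. The \emph{boundary} of a
block $C$ is the set of edges of $F$ with an end in $C$, and $d(C)\ge1$
denotes its size. The \emph{backbone} of $C$ is $C\cap K$.

\begin{obs}\label{shape}
The following hold.
\begin{itemize}
\item[(a)] The tree $K$ has at most $2k$ leaves, and
$\sum_C d(C)=2|F|\le16k$.
\item[(b)] Every node outside $K$ is a leaf of $T$ with its neighbor in $K$.
\item[(c)] Either the backbone of a block $C$ is a single node, or $d(C)=2$
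and the backbone is a path with one boundary edge at each end.
\end{itemize}
\end{obs}

\begin{proof}
(a) By minimality of $K$, the edge of $K$ at each of its leaves is in $F_0$.
These edges are distinct unless $K$ is a single edge, so $K$ has at most $2k$
leaves. The degrees in $K$ of its branching nodes therefore add up to less
than $6k$, and $|F|\le8k$.

(b) Suppose that a node is at distance at least two from $K$, and let $e$ and
$e'$ be the first and last edges of its path to $K$. A request containing $e$
also contains an edge of $F_0$, so it reaches $K$ through $e'$. Then Rule (1)
applies. Thus all nodes outside $K$ are adjacent to $K$, and they are leaves
because $T$ has no cycle.

(c) The backbone is a nonempty subtree of $K$, and the edges of $K$ leaving it
form the boundary of $C$. If it has several nodes, each of them is incident
with an edge of $K$ which is not in $F$. None of them is then a leaf or a
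branching node of $K$, so they all have degree two in $K$.
\end{proof}

The nodes outside $K$ are called \emph{outer leaves}. For an outer leaf $x$,
we write $e(x)$ for its edge and $f(x)$ for its neighbor. For a node $x$ of
$K$ we put $f(x)=x$. In both cases $f(x)$ is on the backbone of the block
of~$x$.

Given a block $C$ and a node $y$ outside $C$, let $N_C(y)$ be the set of outer
leaves $x$ of $C$ such that $xy$ is a request. We say that $y$ is
\emph{light for $C$} if $|N_C(y)|<d(C)$. Here is the last rule.

\begin{itemize}
\item[(4)] Unmarked Leaf: for each ordered pair $(C,D)$ of distinct blocks,
list the nodes of $D$ which are light for $C$ as $y_1,y_2,\dots$, by
nondecreasing distance from $C$ to $f(y_i)$. Go through the sets
$N_C(y_1),N_C(y_2),\dots$ in this order, and mark the first $d(C)d(D)$
distinct leaves met, or all of them if there are fewer. If some outer leaf $x$
is marked for no pair, contract $e(x)$.
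\end{itemize}

\begin{lemma}\label{main}
Rule (4) is safe.
\end{lemma}

\begin{proof}
The edge of an outer leaf is not in the multicut $F$, so it does not form a
request on its own. Suppose that there is a $k$-multicut, and choose one, $S$,
with as few edges outside $F$ as possible. A \emph{cut leaf} is an outer leaf
whose edge is in $S$. It suffices to show that every cut leaf is marked. We
first note that
\begin{equation}\label{budget}
\text{every block $C$ contains at most $d(C)-1$ edges of $S$.}\tag{$*$}
\end{equation}
Indeed, a request using an edge of $C$ must leave $C$, so it uses a boundary
edge. If $S$ had at least $d(C)$ edges in $C$, replacing them by the boundary
of $C$ would give a $k$-multicut with fewer edges outside~$F$.

Let $x$ be a cut leaf, in a block $C$. The backbone of $C$ contains no edge of
$S$: if it has an edge at all, then $d(C)=2$, and $e(x)$ is the only edge of
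$S$ in $C$ by~\eqref{budget}. By the choice of $S$, the set
$S\setminus\{e(x)\}$ is not a multicut. Hence some request $xy$ meets $S$ in
$e(x)$ only. Let $D\neq C$ be the block of~$y$.

Let $z$ be any node of $D$ such that $f(z)$ is no farther from $C$ than
$f(y)$. We claim that
\begin{equation}\label{cover}
\text{$z$ is a cut leaf, or all members of $N_C(z)$ are cut leaves.}
\tag{$**$}
\end{equation}
By Observation~\ref{shape}(c), the path from $f(x)$ to $f(y)$ enters the
backbone of $D$ at an end and follows it, so it passes through $f(z)$. Neither
this path nor the backbone of $C$ has an edge in $S$. Thus, for every
$w\in N_C(z)$, the nodes $f(w)$ and $f(z)$ are connected in $T-S$. Since $S$
meets the request $wz$, one of $w$ and $z$ is a cut leaf. This
proves~\eqref{cover}.

The node $y$ is not a cut leaf, so $N_C(y)$ consists of cut leaves
by~\eqref{cover}. By~\eqref{budget}, $y$ is light for $C$, say $y=y_j$ in the
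list of the pair $(C,D)$. Let $U=N_C(y_1)\cup\dots\cup N_C(y_j)$. Applying
\eqref{cover} to $y_1,\dots,y_j$, we see that each member of $U$ is a cut leaf
of $C$, or lies in $N_C(y_i)$ for a cut leaf $y_i$ of $D$. As every $y_i$ is
light, \eqref{budget} gives
\[
|U|\le \bigl(d(C)-1\bigr)+\bigl(d(D)-1\bigr)\bigl(d(C)-1\bigr)<d(C)d(D).
\]
Therefore all of $U$ is marked, and $x\in N_C(y_j)\subseteq U$.
\end{proof}

An instance is \emph{reduced} if none of the four rules applies to it.

\begin{prop}\label{time}
In polynomial time, the rules either reject the instance or produce a reduced
instance with the same parameter.
\end{prop}

\begin{proof}
Testing the rules amounts to comparing sets, running the procedure of
Lemma~\ref{greedy}, computing the blocks and sorting nodes by distance. Rule
(3) ends the process. Each other rule leaves $k$ unchanged and decreases the
total number of edges and requests.
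\end{proof}

\begin{theorem}\label{kernel}
\MIT{} has a kernel with $O(k^3)$ nodes and $O(k^4)$ requests.
\end{theorem}

By Lemmas~\ref{safe} and~\ref{main} and Proposition~\ref{time}, we only have
to count the nodes and requests of a reduced instance.

\begin{claim}\label{nodes}
A reduced instance has $O(k^2)$ leaves and $O(k^3)$ nodes.
\end{claim}

\begin{proof}
Every outer leaf is marked, so there are at most
$\sum_{C,D}d(C)d(D)\le(16k)^2$ outer leaves. Any other leaf of $T$ is one of
the at most $2k$ leaves of $K$. Now apply Theorem~\ref{few}.
\end{proof}

\begin{claim}
A reduced instance has $O(k^4)$ requests.
\end{claim}

\begin{proof}
By Claim~\ref{nodes}, there are $O(k^4)$ pairs of outer leaves. For any node
$x$, the tree $K$ is covered by the at most $2k$ paths from $x$ to the leaves
of $K$. By Rule (2), each of these paths has at most one node $y$ such that
$xy$ is a request. Summing over $x$, we get $O(k^4)$ requests with an end
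in~$K$.
\end{proof}

Theorem~\ref{kernel} follows. Since contracting an edge of a caterpillar
yields a caterpillar, the same rules also give the kernel for caterpillars
of~\cite{BDTY}, with $O(k^3)$ nodes in place of $O(k^5)$.

\section{Conclusion}

Once the tree is divided along an approximate multicut, one marking rule
brings the number of leaves down to $O(k^2)$, and the classical rules do the
rest. Only the nodes of degree two can be more than quadratically many in our
kernel. We do not know whether their number can be reduced to $O(k^2)$ too.

Rule (1) and the exchange behind~\eqref{budget} both rely on all edges having
the same cost. The weighted problem is FPT in the number of deleted
edges~\cite{Galby}, but our argument does not give a polynomial kernel for it.

\begin{thebibliography}{BDTY09}

\bibitem[BDTY09]{BDTY}
N.~Bousquet, J.~Daligault, S.~Thomass\'e and A.~Yeo.
A polynomial kernel for Multicut In Trees.
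In \emph{STACS 2009}, LIPIcs 3, pages 183--194, 2009. arXiv:0902.1047.

\bibitem[BG93]{BG}
J.~F. Buss and J.~Goldsmith.
Nondeterminism within P.
\emph{SIAM Journal on Computing}, 22(3):560--572, 1993.

\bibitem[CFK$^+$12]{Chen}
J.~Chen, J.-H. Fan, I.~Kanj, Y.~Liu and F.~Zhang.
Multicut in trees viewed through the eyes of vertex cover.
\emph{Journal of Computer and System Sciences}, 78(5):1637--1650, 2012.

\bibitem[CFK$^+$15]{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem[GMS$^+$22]{Galby}
E.~Galby, D.~Marx, P.~Schepper, R.~Sharma and P.~Tale.
Parameterized complexity of weighted multicut in trees.
arXiv:2205.10105, 2022.

\bibitem[GN05]{GN}
J.~Guo and R.~Niedermeier.
Fixed-parameter tractability and data reduction for multicut in trees.
\emph{Networks}, 46(3):124--135, 2005.

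\bibitem[GVY97]{GVY}
N.~Garg, V.~V. Vazirani and M.~Yannakakis.
Primal-dual approximation algorithms for integral flow and multicut in trees.
\emph{Algorithmica}, 18(1):3--20, 1997.

\end{thebibliography}

\end{document}
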